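# Superexponential lower-tail bounds on the number of holes in random point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *$k$-hole* of a finite set $S\subseteq\mathbb R^d$ is a set of $k$ of its points in convex position whose convex hull contains no other point of $S$. Balko, Scheucher, and Valtr proved that $n$ uniform random points in a convex body have $\Omega(n^d)$ $k$-holes in expectation. We show that they have at least $cM^{-\gamma}n^d$ $k$-holes except with probability $e^{-Mn}$, for every $1\le M\le c\log n$. The exponent $\gamma=\gamma(d,k)$ is explicit and vanishes for $k\le 3d$. In the plane it equals $\lfloor (k-4)^2/8\rfloor$, and we prove that this value is optimal.

As a consequence, the bound $\Omega(n^d)$ holds for every non-singular distribution, and for dependent points whose relative entropy is $O(n)$. We also show that it fails for some singular planar distributions whenever $k\ge7$.

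## 1 Introduction

Let $d\ge2$ and $k\ge d+1$, and let $S\subseteq\mathbb R^d$ be a finite set in general position. A *$k$-hole* of $S$ is a $k$-element subset in convex position whose convex hull contains no further point of $S$. We write $H_k(S)$ for the number of $k$-holes.

Erdős asked whether all large planar sets have a $k$-hole. The answer is positive for $k\le6$, the last case being due to Gerken [Ge08] and Nicolás [Ni07]. It is negative for $k\ge7$ by a construction of Horton [Ho83]. Valtr [Va92] constructed arbitrarily large sets without large holes in every dimension.

Random sets behave differently. For a convex body $K$, let $EH^K_{d,k}(n)$ be the expectation of $H_k(S)$ when $S$ consists of $n$ independent uniform points of $K$. The case $k=d+1$ was studied by Bárány and Füredi [BF87], Valtr [Va95], and Reitzner and Temesvari [RT]. Balogh, González-Aguilar, and Salazar [BGS13] found the order of the size of the largest hole in the plane. Balko, Scheucher, and Valtr proved $EH^K_{d,k}(n)=O(n^d)$ in [BSV22]. The main theorem of their paper [BSV23] is the matching estimate
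$$EH^K_{d,k}(n)\ge c(d,k)\,n^d\qquad\text{for } n\ge n_0(d,k). \tag{1}$$

The estimate (1) concerns only the mean and only the uniform distribution. In this paper, we ask how unlikely it is that a random set has few holes, and how far the distribution can be from uniform.

## 2 Our Results

The letters $c$ and $C$ denote positive constants that depend only on $d$ and $k$, unless stated otherwise, and that may change from line to line. Put
$$\alpha(j)=\left\lfloor\frac{(j-2)^2}{4}\right\rfloor,\qquad \gamma=\gamma(d,k)=\min\Big\{\sum_{i=1}^d\alpha(k_i): k_i\in\mathbb Z_{\ge1},\ \sum_{i=1}^d k_i=k\Big\}.$$
Then $\gamma=0$ exactly when $k\le3d$. Since $\alpha$ is convex, a balanced partition attains the minimum, which gives $\gamma(2,k)=\lfloor(k-4)^2/8\rfloor$. We will use the identity $\alpha(j)=\alpha(j-2)+j-3$.

**Theorem 1.** *For all $d\ge2$ and $k\ge d+1$ there is $c>0$ with the following property. If $S$ consists of $n$ independent uniform points of a convex body $K\subseteq\mathbb R^d$, and $1\le M\le c\log n$, then*
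$$\Pr\big[H_k(S)<cM^{-\gamma}n^d\big]\le e^{-Mn}.$$

The case $M=1$ already implies (1). At the other end of the range, $S$ has $\Omega(n^d/\log^\gamma n)$ $k$-holes except with probability $n^{-cn}$. Such probabilities are small enough to allow changes of measure and union bounds.

**Corollary 2.** *Let $K\subseteq\mathbb R^d$ be a convex body of unit volume.*

*(a) Suppose that $n$ points, not necessarily independent, have a joint density $p$ on $K^n$ with $\int p\log p\le Mn$, where $1\le M\le c\log n$. Then they have at least $cM^{-\gamma}n^d$ $k$-holes in expectation.*

*(b) With probability tending to $1$, every subset $S'$ of $n$ independent uniform points of $K$ with $|S'|=m\ge n^{1-c}$ satisfies $H_k(S')\ge cm^d/\log^\gamma(en/m)$.*

By a *distribution* we mean a Borel probability measure $\mu$ on $\mathbb R^d$ that vanishes on hyperplanes. We define $EH^\mu_{d,k}(n)$ using $n$ independent points with law $\mu$.

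**Theorem 3.** *Let $\mu$ be a distribution that is not singular with respect to Lebesgue measure. There is $c'=c'(\mu,k)>0$ such that, for large $n$, a sample of $n$ points from $\mu$ has at least $c'n^d$ $k$-holes with probability at least $1-e^{-c'n}$. If $\mu$ has a density and $k\le3d$, then $\liminf_{n}n^{-d}EH^\mu_{d,k}(n)\ge c$ with $c$ independent of $\mu$.*

In the plane, the exponent in Theorem 1 is optimal for every $k$.

**Theorem 4.** *Let $k\ge7$ and $\gamma=\lfloor(k-4)^2/8\rfloor$. For every planar convex body $K$ of unit area and every $M\ge C$, there is a distribution $\mu$ on $K$ with density at most $e^M$ such that*
$$EH^\mu_{2,k}(n)\le C\Big(\frac{\log M}{M}\Big)^\gamma n^2\qquad\text{whenever } M\le c\log n .$$
*In the same range, a set $S$ of $n$ independent uniform points of $K$ satisfies*
$$\Pr\Big[H_k(S)\le C\Big(\frac{\log M}{M}\Big)^\gamma n^2\Big]\ge e^{-Mn}.$$

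Thus, for $d=2$, $k\ge7$, small fixed $\varepsilon>0$, and large $n$,
$$c\,\varepsilon^{-1/\gamma}\le-\tfrac1n\log\Pr[H_k(S)\le\varepsilon n^2]\le C\varepsilon^{-1/\gamma}\log(1/\varepsilon).$$
Also, a single asymptotic constant in (1) works for all planar densities if and only if $k\le6$.

One might hope that (1) holds for all distributions, with a constant depending on the distribution. This is false.

**Theorem 5.** *Let $K$ be a planar convex body. In the space of probability measures on $K$ with the weak topology, there is a dense $G_\delta$ set of distributions $\mu$ with*
$$\liminf_{n\to\infty}n^{-2}EH^\mu_{2,k}(n)=0\qquad\text{for every }k\ge7 .$$

Theorem 1 is proved in Section 3, and Theorem 3 and Corollary 2 in Section 4. As in [RT, BSV23], we use the Blaschke–Petkantschin formula. Tuples of sets with convex transversals go back to Bárány and Valtr [BV98]. Lemma 10 is an elementary form of the averaging lemma of Golse, Lions, Perthame, and Sentis [GLPS88], and Lemma 11 is in the spirit of the deletion method of Rödl and Ruciński [RR95].

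Theorems 4 and 5 are proved in Sections 5 and 6. There we count holes by their diameters, as in [Va95, BSV23], and we use layers modelled on Horton sets.

**Open problems.** We prove optimality of a positive exponent only in the plane.

**Problem 1.** Is $\gamma(d,k)$ optimal for $d\ge3$ and $k>3d$?

We also do not remove the factor $\log M$ from Theorem 4, and we do not determine the largest possible range of $M$ in Theorem 1. For $d=2$ and $k\ge7$ this range cannot exceed $O(\log^2n)$. Indeed, Horton sets can be drawn with integer coordinates of size $n^{O(\log n)}$ [BDFH], so $\Pr[H_k(S)=0]\ge e^{-O(n\log^2n)}$.

## 3 Proof of Theorem 1

We prove a slightly stronger statement.

**Proposition 6.** *For every $A\ge1$ there is $c=c(d,k,A)>0$ with the following property. Let $S$ be as in Theorem 1, let $1\le M\le c\log n$, and let $Y$ be a fixed set of at most $An$ points. With probability at least $1-e^{-Mn}$, the set $S$ has at least $cM^{-\gamma}n^d$ $k$-holes whose convex hulls avoid $Y$.*

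Here is an outline. We record which cube of a fine grid contains each point. Except with very small probability, half of the points lie in cubes where the empirical density is at most $e^{CM}$. For any density with this bound we construct a random thin convex set $W$ with subsets $P_1,\dots,P_k$. If $W$ contains one point in each $P_i$ and no other point, we obtain a $k$-hole. The factor $M^{-\gamma}$ comes from pigeonholing over $O(M)$ dyadic scales. Finally, averaging over the directions of $W$ shows that the position of a point inside its cube rarely matters, which gives the small failure probability.

Let $Q=[0,1]^d$. The *$q$-grid* is its partition into $q^d$ congruent cubes. For a unit vector $u$, let
$$\Sigma(u,t,r)=\{x\in Q:|\langle x,u\rangle-t|\le r\}.$$
We write $du$ for the uniform probability measure on the sphere. A *transversal* of a tuple of sets is a choice of one point from each set. A random tuple $(P_1,\dots,P_j)$ is *$\theta$-spread* for a measure $\sigma$ if
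$$\mathbb E\,\frac{\mathbf 1_{P_i}(x)}{\sigma(P_i)}\le C\qquad\text{and}\qquad\mathbb E\prod_{i=1}^j\frac{\mathbf 1_{P_i}(x_i)}{\sigma(P_i)}\le C\theta$$
for all $i$ and all points $x,x_1,\dots,x_j$.

We start with concave chains in the plane.

**Lemma 7.** *Let $1\le j\le k$ and $M\ge1$, and let $\nu$ be a probability measure on $[0,1]$ with density at most $e^M$. There are intervals $J_1,\dots,J_j\subseteq[0,1]$ of positive length, depending only on $j$, and a random tuple of intervals $(I_1,\dots,I_j)$ with the following properties. The tuple is $M^{\alpha(j)}$-spread for $\nu$, and $\nu(I_i)\ge e^{-CM}$. In every transversal $(h_i,t_i)\in J_i\times I_i$, each point is the unique maximizer of $t-ah$ for some $a$ with $|a|\le C$.*

*Proof.* Let $N=\lceil C_0M\rceil$, where $C_0$ is large, and let $\eta=2^{-N}$. Call a sequence $t_1>\dots>t_j$ *tapered* if
$$t_1-t_{i-2}\le\max\{t_{i-2}-t_{i-1},\eta\}\qquad\text{for all } 3\le i\le j\text{ with }i\equiv j\pmod2 .$$
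We claim that for every measure $\nu'\le\nu$ of mass $m$, the tapered sequences have $(\nu')^j$-measure at least $(N+1)^{-\alpha(j)}m^j/j!$.

This is clear for $j\le2$. For $j\ge3$, fix $t_{j-1}$ and cover $(t_{j-1},1]$ by the $N+1$ intervals $t_{j-1}+(0,\eta]$ and $t_{j-1}+(2^{-r},2^{1-r}]$, $1\le r\le N$. The condition for $i=j$ holds if $t_1,\dots,t_{j-2}$ lie in one of these intervals. By induction and convexity, the suitable $(t_1,\dots,t_{j-2})$ have measure at least
$$(N+1)^{-\alpha(j-2)-(j-3)}\,\nu'((t_{j-1},1])^{j-2}/(j-2)!.$$
We integrate over $t_j<t_{j-1}$, using $\int_0^mx(m-x)^{j-2}dx=m^j/(j(j-1))$. The claim follows.

The sequences with two terms within $10\eta$ of each other have measure at most $10j^2e^M\eta$. So, if $m\ge1/2$, the tapered sequences with all gaps larger than $10\eta$ have measure at least $cM^{-\alpha(j)}$.

Partition $[0,1]$ into intervals of length $\eta$ and keep those with $\nu(I)\ge\eta/4$. They have total mass at least $3/4$. A tuple of kept intervals is *good* if some transversal is tapered with all gaps larger than $10\eta$. Give the good tuples nonnegative weights of maximum total, subject to two constraints:

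- the weight of $(I_1,\dots,I_j)$ is at most $C'M^{\alpha(j)}\prod_i\nu(I_i)$;
- the tuples containing a given interval $I$ have total weight at most $\nu(I)$.

Suppose that the total is below $1/(4j)$. Then the kept intervals whose constraint is not tight have mass at least $1/2$. By maximality, all good tuples of such intervals have the largest allowed weight. The total is then at least $cC'$, a contradiction for large $C'$. Hence the normalized weights define an $M^{\alpha(j)}$-spread random good tuple.

Every transversal of a good tuple is decreasing and satisfies $t_1-t_{i-2}\le2(t_{i-2}-t_{i-1})$ for $i\equiv j \pmod 2$. Thus $s_l=t_1-t_l$ satisfies $s_{l+2}\ge\frac32s_l$ for all $l\le j-2$. Put $h_1=1/2$. Place $h_2,h_4,\dots$ successively to its right and $h_3,h_5,\dots$ to its left, with steps $1/4,1/16,\dots$ on each side. Moving outwards, each drop in $t$ is at least half of the preceding one, so the absolute slopes at least double. If the $J_i$ are short intervals around the $h_i$, every transversal is therefore a strictly concave chain with slopes bounded by $C$. ∎

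Next we work near one hyperplane. Let $D\subseteq\mathbb R^{d-1}$ be the ball of radius $\sqrt d$ about the origin. Put $\bar y=(y,1)$ and $\Delta(y_1,\dots,y_d)=|\det(\bar y_1,\dots,\bar y_d)|$. For $g\ge0$ on $D$, define
$$V(g;y)=\int\Delta(y,y_2,\dots,y_d)\prod_{i=2}^dg(y_i)\,dy_i,\qquad V(g)=\int V(g;y)g(y)\,dy .$$
The constant $b=b(d)>0$ below will be fixed in the proof of Lemma 9.

**Lemma 8.** *Let $M\ge1$, let $g:D\to[0,e^M]$ satisfy $V(g)\ge b$, and let $\sigma=g(y)\,dy\,dh$. There are an affine function $\beta$ and a random tuple $(P_1,\dots,P_k)$ of convex subsets of $W=\{(y,h):y\in D,\ 0\le h\le\beta(y)\}$, which is $M^\gamma$-spread for $\sigma$, such that the following hold.*

*(a) We have $\sigma(W)\le C$ and $\sigma(P_i)\ge e^{-CM}$. For $y\in D$, we have $|\beta(y)|\le e^{CM}$ and $V(g)|\beta(y)|\le CV(g;y)$.*

*(b) Every transversal $(y_i,h_i)\in P_i$ consists of $k$ distinct points in convex position, and*
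$$0<V(g)\prod_{i\le d}\beta(y_i)\le C\Delta(y_1,\dots,y_d).$$
*The affine function whose graph contains the first $d$ points is bounded by $e^{CM}$ on $D$.*

*Proof.* By John's theorem, applied to the norm $a\mapsto\int|\langle a,\bar y\rangle|g$, there is a linear map $L$ with
$$|a|\le\int|\langle a,L\bar y\rangle|\,g(y)\,dy\le\sqrt d\,|a|\qquad(a\in\mathbb R^d). \tag{2}$$
Put $w(y)=|L\bar y|$ and $\hat y=L\bar y/w(y)$. Then $\int wg\le d^{3/2}$. By (2), the distance of $L\bar y$ from any proper subspace has $g$-integral at least $1$. Writing determinants as products of successive distances, we get
$$w(y)\le|\det L|\,V(g;y),\qquad 1\le|\det L|\,V(g)\le C. \tag{3}$$

For a unit vector $v$ and $\xi>0$, we have
$$\operatorname{vol}\{y\in D:|\langle v,\bar y\rangle|\le\xi\}\le C\xi. \tag{4}$$
Since $V(g)\ge b$ implies $\int g\ge c$, this yields $\int|\langle v,\bar y\rangle|g\ge ce^{-M}$. Hence $\|L\|\le e^{CM}$ by (2). Also $|\det L|\ge1/V(g)\ge e^{-CM}$, so $\|L^{-1}\|\le e^{CM}$.

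With respect to the measure $wg\,dy$ in each variable, $|\det(\hat y_1,\dots,\hat y_d)|$ has integral at least $1$. So it exceeds a constant $c_1=c_1(d)$ on a set of measure at least $1/2$. Partition the sphere into pieces of diameter at most $\delta'$. By the pigeonhole principle, there are unit vectors $v_1,\dots,v_d$ with $|\det(v_1,\dots,v_d)|\ge c_1$ such that each set $\{y:|\hat y-v_i|\le\delta'\}$ has measure at least $c(\delta')$.

Write $L\bar y=\sum_l\beta_l(y)v_l$ and put $\beta=\sum_l\beta_l$. These functions are affine and bounded in absolute value by $Cw$. With (3), this proves the claims in (a) about $W$ and $\beta$. For a small constant $\delta>0$, define the convex sets
$$D_i=\{y\in D:|\beta_l(y)|\le\delta\beta(y)\text{ for all }l\ne i\},\qquad W_i=W\cap(D_i\times\mathbb R).$$
On $D_i$ we have $\beta>0$. Choosing $\delta'$ small in terms of $\delta$ and $c_1$ gives $\sigma(W_i)\ge c(\delta)$.

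On $D_i$, define $t\in[0,1]$ by $\beta_i/\beta=1-d\delta+2d\delta t$. Under the normalized restriction of $\sigma$ to $W_i$, the variable $h/\beta$ is uniform on $[0,1]$ and independent of $t$. The law of $t$ has density at most $e^{CM}$. To see this, write $\beta_i-r\beta=\langle v,\bar y\rangle$ for a real $r$. Then $\langle v,L^{-1}(v_i-v_l)\rangle=1$ for $l\neq i$, so $|v|\ge e^{-CM}$ and (4) applies.

Take $k_1,\dots,k_d$ attaining $\gamma$. Apply Lemma 7 with $j=k_i$ to the coordinates $(h/\beta,t)$ on $W_i$, independently for each $i$. The preimages of the resulting rectangles are $k$ convex sets of $\sigma$-measure at least $e^{-CM}$, and they form an $M^\gamma$-spread tuple. Number them so that $P_i\subseteq W_i$ for $i\le d$.

A point of a transversal lying in $W_i$ is the unique maximizer, among the points in $W_i$, of a function $(\beta_i-2d\delta ah)/\beta$ with $|a|\le C$. This function is at least $1-C\delta$ on $W_i$ and at most $C\delta$ on the other $W_l$, with $C$ independent of $\delta$. For small $\delta$, the point thus uniquely maximizes a ratio of affine functions with positive denominator over the whole transversal. Hence it is a vertex.

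Finally, the matrix $(\beta_l(y_i)/\beta(y_i))_{i,l\le d}$ is close to the identity. Therefore $|\det L|\Delta(y_1,\dots,y_d)\ge c\prod_{i\le d}\beta(y_i)$, and the interpolating affine function is a combination of the $\beta_l$ with bounded coefficients. Together with (3), this proves (b). ∎

We now choose the hyperplane at random.

**Lemma 9.** *There is a constant $C_1$ with the following property. Let $M\ge1$, and let $\mu$ be a probability measure on $Q$ whose density $f\le e^M$ is constant on the cubes of the $q$-grid. Let $R_1=e^{C_1M}$ and $0<\varepsilon\le1/(qR_1)$. Then there is a random tuple $(u,t,W,P_1,\dots,P_k)$ such that:*

*(a) the pair $(u,t)$ has density at most $R_1$, and the sets $P_i\subseteq W\subseteq\Sigma(u,t,R_1\varepsilon)$ are convex;*

*(b) $\varepsilon/R_1\le\mu(P_i)\le C\varepsilon$, and every transversal consists of $k$ distinct points in convex position;*

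*(c) $\Pr[x\in W]\le C\varepsilon$ for every $x\in\mathbb R^d$;*

*(d) $(P_1,\dots,P_k)$ is $M^\gamma\varepsilon^{d-k}$-spread for $\mu$.*

*Proof.* Identify $u^\perp$ isometrically with $\mathbb R^{d-1}$, let $\pi_u$ be the projection onto it, and put $g_{u,t}(y)=f(y+tu)$. The Blaschke–Petkantschin formula [SW08, Theorem 7.2.7] states that $\iint V(g_{u,t})\,dt\,du=b_d(\int f)^d=b_d$, where $b_d>0$ depends only on $d$. We also need that, for every $x$ and every real $s$,
$$\int V(g_{u,\langle x,u\rangle+s};\pi_ux)\,du\le C. \tag{5}$$
To prove (5), consider the map $(u,z_2,\dots,z_d)\mapsto(x+su+z_i)_{i=2}^d$, where $z_i\in u^\perp$. Its Jacobian is a constant multiple of $|\det(z_2,\dots,z_d)|$. Almost every $(x_2,\dots,x_d)$ has at most two preimages, since the equations $\langle x_i-x,u\rangle=s$ confine $u$ to a line. The area formula gives (5).

Put $b=b_d/(4\sqrt d)$. Choose $(u,t)$ with density proportional to $V(g_{u,t})\mathbf 1[V(g_{u,t})\ge b]$. The normalizing constant is at least $b_d/2$, so this density is at most $CV(g_{u,t})\le e^{CM}$.

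Apply Lemma 8 to $g=g_{u,t}$, obtaining $\beta,W^0,P^0_1,\dots,P^0_k$. Its construction involves finitely many parameters subject to Borel conditions, so it can be made measurable in $(u,t)$. Let $R_0=e^{CM}$ exceed the bounds on the affine functions in Lemma 8. Choose $a$ independently and uniformly in $[0,R_0]^d$, and set
$$\tau(y,h)=y+\big(t+\varepsilon h+\varepsilon\langle a,\bar y\rangle\big)u,\qquad W=Q\cap\tau(W^0),\qquad P_i=Q\cap\tau(P_i^0).$$
Then $W\subseteq\Sigma(u,t,CR_0\varepsilon)$.

Given $(u,t)$, the event $x\in W$ confines the last coordinate of $a$ to an interval of length $|\beta(\pi_ux)|$. By Lemma 8(a) and (5),
$$\Pr[x\in W]\le\frac C{R_0}\int_{|s|\le CR_0\varepsilon}\int V(g_{u,\langle x,u\rangle+s};\pi_ux)\,du\,ds\le C\varepsilon .$$
Since the tuple $(P_i^0)$ is spread, it follows that
$$\mathbb E\big[\mathbf 1_{P_i}(x)/\sigma(P_i^0)\big]\le C\Pr[x\in W]\le C\varepsilon. \tag{6}$$

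Now fix $x_1,\dots,x_k$, and consider a pair $(u,t)$ for which these points can occur as a transversal. By Lemma 8(b), the hyperplane through $x_1,\dots,x_d$ is the graph over $tu+u^\perp$ of an affine function bounded by $CR_0\varepsilon$ on $D$. This confines $(u,t)$ to a set of measure at most $C(R_0\varepsilon)^d$. For such a pair, put $y_i=\pi_ux_i$. The suitable vectors $a$ have probability at most
$$\frac{\prod_{i\le d}\beta(y_i)}{R_0^d\,\Delta(y_1,\dots,y_d)}\le\frac{C}{R_0^d\,V(g)} .$$
Using again that $(P_i^0)$ is spread, we obtain
$$\mathbb E\prod_{i=1}^k\frac{\mathbf 1_{P_i}(x_i)}{\sigma(P_i^0)}\le CM^\gamma\varepsilon^d. \tag{7}$$

It remains to compare $\mu(P_i)$ with $\varepsilon\sigma(P_i^0)$. Since $\|f(\cdot+hu)-f\|_1\le Ce^Mq|h|$,
$$\mathbb E\,|\mu(P_i)-\varepsilon\sigma(P_i^0)|\le e^{CM}\int\!\!\int_{|h|\le CR_0\varepsilon}\|f(\cdot+hu)-f\|_1\,dh\,du\le e^{CM}q\varepsilon^2 .$$
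Recall that $\sigma(P_i^0)\ge e^{-CM}$. For large $C_1$, Markov's inequality shows that, with probability at least $1/2$, every $\mu(P_i)$ is within a factor $2$ of $\varepsilon\sigma(P_i^0)$. Condition on this event. This at most doubles all the bounds above, and (6) and (7) give (d). ∎

We turn to concentration. An *$R$-functional* is a function $F(S)=\mathbb E_\omega\phi_\omega(S)$ of finite multisets $S$, where $0\le\phi_\omega\le R$ and the following hold. The random parameter $\omega$ determines a pair $(u,t)$ with density at most $R$, together with $k+1$ convex subsets of $\Sigma(u,t,R/n)$. For each $\omega$, the value $\phi_\omega(S)$ depends only on the numbers of points of $S$ in these subsets.

**Lemma 10.** *Let $F$ be an $R$-functional, let $S$ be any random finite multiset, and put $G(x)=n\,\mathbb E[F(S\cup\{x\})-F(S)]$. Then $|G|\le2R^3$. The variance of $G$ on a cube of the $q$-grid, averaged over all cubes, is at most $CR^6q^{-1/2}$.*

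*Proof.* Write $\partial_zG=G(\cdot+z)-G$. The function $\psi(x)=\phi_\omega(S\cup\{x\})-\phi_\omega(S)$ is bounded by $R$ and vanishes outside $\Sigma(u,t,R/n)$. On each line it is a step function with at most $2k+2$ jumps. For $z\perp u$, the projection of the slab along $z$ has volume at most $CR/n$, so $\|\partial_z\psi\|_1\le CR^2|z|/n$.

Integrating over everything except $u$, we can write $G=\int G_u\,du$. Here $G_u$ is supported in $Q$, and
$$|G_u|\le2R^3,\qquad\|\partial_zG_u\|_1\le CR^3|z|\quad\text{for }z\perp u .$$
Let $u$ and $v$ make an angle $\vartheta\in(0,\pi)$. Any $z$ can be written as $z_1+z_2$ with $z_1\perp u$, $z_2\perp v$, and $|z_1|,|z_2|\le2|z|/\sin\vartheta$. Then
$$\int\partial_zG_u\,\partial_zG_v=\int(\partial_{z_1}G_u)(x+z_2)\,\partial_zG_v(x)\,dx+\int G_u\,\partial_z\partial_{-z_2}G_v\le\frac{CR^6|z|}{\sin\vartheta}.$$
The left side is also at most $CR^6$, and hence at most $CR^6(|z|/\sin\vartheta)^{1/2}$. Integrating over $u$ and $v$ gives $\|\partial_zG\|_2^2\le CR^6|z|^{1/2}$. The average variance is at most $q^d\int_{\|z\|_\infty\le1/q}\|\partial_zG\|_2^2\,dz$, which proves the lemma. ∎

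**Lemma 11.** *Let $F$ be an $R$-functional, where $R\ge C$, $q\ge R^{100}$, and $n\ge q^{2d}$. Let $0<\eta<1$. For every cube $Z$ of the $q$-grid, let $n_Z\le Rn/q^d$ be even, with $\sum n_Z\le n$. Let $S$ consist of $n_Z$ independent uniform points from each $Z$.*

*With probability at least $1-4^nq^{-\eta n/50}$, there are a family $\mathcal A$ of cubes with $\sum_{Z\notin\mathcal A}n_Z\le\eta n$ and a set $T\subseteq S$, consisting of $n_Z/2$ points from each $Z\in\mathcal A$, such that*
$$|F(T)-\mathbb EF(T_{\mathcal A})|\le q^{-1/25}.$$
*Here $T_{\mathcal A}$ consists of $n_Z/2$ fresh independent uniform points from each $Z\in\mathcal A$, and the expectation is over these points only.*

*Proof.* We first describe a *run* for a fixed family $\mathcal A$. Start with $T=\emptyset$ and give each $Z\in\mathcal A$ the quota $n_Z/2$. At any time, let $\widetilde T$ be $T$ together with fresh uniform points that fill the remaining quotas. Put $\Psi=\mathbb EF(\widetilde T)$.

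Suppose that the remaining quotas sum to at least $nq^{-1/8}$. Then at least a $q^{-1/8}/R$ fraction of all cubes have positive quota. Let $G$ be the function of Lemma 10 for $\widetilde T$. Among these cubes, choose the first cube $Z$ on which $G$ has the smallest variance. This variance is at most $CR^7q^{-3/8}$.

Define $G^Z$ like $G$, but with one fresh point of $Z$ omitted from $\widetilde T$. That point lies in a given slab $\Sigma(u,t,R/n)$ with probability at most $CqR/n$. Hence $|G^Z-G|\le CR^4q/n$, and the variance of $G^Z$ on $Z$ is at most $R^8q^{-3/8}$.

Read the unread points of $S\cap Z$ in a fixed order. Reject a point $x$ if $G^Z(x)$ differs from the mean of $G^Z$ on $Z$ by more than $q^{-1/8}$. By Chebyshev's inequality, each point read is rejected with conditional probability at most $R^8q^{-1/8}\le q^{-1/25}$. Add the first point that is not rejected to $T$, and decrease the quota of $Z$ by one. This changes $\Psi$ by at most $q^{-1/8}/n$. If the points of $Z$ run out, the run *fails at $Z$*.

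Repeat this step until the quotas sum to less than $nq^{-1/8}$. Then fill them with arbitrary points of $S\setminus T$ from the appropriate cubes. Each such replacement changes $\Psi$ by at most $4R^3/n$. So a run that does not fail ends with
$$|F(T)-\mathbb EF(T_{\mathcal A})|\le(1+4R^3)q^{-1/8}\le q^{-1/25}.$$

A run depends only on the points in the cubes of $\mathcal A$. Failure at $Z$ requires more than $n_Z/2$ rejections in $Z$. Conditionally on the points in all other cubes, it has probability at most $(2q^{-1/50})^{n_Z}$.

Start with the family of all nonempty cubes. After each failure, remove the failing cube and restart from scratch. Consider a prescribed sequence $Z_1,\dots,Z_s$ of failing cubes. The runs after the $l$-th do not depend on the points in $Z_l$. So the conditional bounds multiply, and the sequence occurs with probability at most $\prod_l(2q^{-1/50})^{n_{Z_l}}$. There are at most $(q^d+1)^{q^d}\le2^n$ sequences. Summing over those with $\sum_ln_{Z_l}>\eta n$ finishes the proof. ∎

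*Proof of Proposition 6.* By John's theorem, an affine image of $K$ lies in $Q$ and has volume at least $c$. Probabilities for this image are at most $C^n$ times those for $Q$. Replacing $M$ by a constant multiple, we may therefore assume that $K=Q$.

We choose small constants $\varepsilon_0$ and $\eta$, then a large constant $C_2$, and then a larger constant $C_3$. All of them may depend on $A$. Put
$$\varepsilon=\varepsilon_0/n,\qquad R=e^{C_2M},\qquad q=\lceil e^{C_3M}\rceil .$$
The assumption $M\le c\log n$ ensures that $n\ge q^{2d}$.

Call a cube *heavy* if it contains more than $e^{10M}n/q^d$ points of $S$. The heavy cubes have total volume at most $e^{-10M}$. So they contain at least half of $S$ with probability at most $2^{q^d}2^ne^{-5Mn}\le e^{-3Mn}$.

Condition on the cube containing each point, and assume that this event does not occur. For a cube $Z$ that is not heavy, let $n_Z$ be $|S\cap Z|$ rounded down to a multiple of $4k$. For heavy cubes, put $n_Z=0$. Then $N=\sum n_Z\ge n/3$. Let $S_0$ consist of the first $n_Z$ points in each $Z$. Let $\mu$ be uniform on each cube with $\mu(Z)=n_Z/N$. Its density is at most $3e^{10M}$.

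Apply Lemma 9 to $\mu$, with $12M$ in place of $M$, and put $\chi=\prod_i(N\mu(P_i))^{-1}\le R$. Say that a set *fills* the tuple if it meets each of the pairwise disjoint sets $P_1,\dots,P_k$. The constants $C$ in (8) and (9) below do not depend on $\varepsilon_0$ or $\eta$.

First, apply Lemma 11 to $S_0$ and the $R$-functional
$$F_1(X)=\mathbb E\big[\chi\,\mathbf 1[X\text{ fills and }|X\cap W|>k]\big].$$
We obtain $\mathcal A$ and $T$. A union bound over $(k+1)$-tuples of distinct points gives $\mathbb EF_1(T_{\mathcal A})\le\mathbb E[N\mu(W)]$. By Lemma 9(c),
$$F_1(T)\le C\varepsilon_0+q^{-1/25}. \tag{8}$$

Second, put $Y'=Y\cup(S\setminus T)$ and apply Lemma 11 to $T$ and
$$F_2(X)=\mathbb E\big[\chi\,\mathbf 1[X\text{ fills and }W\cap Y'=\emptyset]\big].$$
To justify this, fix any of the at most $2^n$ possible index sets of $T$, and condition on the points with other indices. Then $F_2$ is a fixed $R$-functional and Lemma 11 applies. We take a union bound over the index sets. The total failure probability so far is at most
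$$e^{-3Mn}+(1+2^n)4^nq^{-\eta n/50}\le e^{-Mn}.$$

The second application gives $T'\subseteq T$ and a family $\mathcal A'\subseteq\mathcal A$ whose union $U$ satisfies $\mu(Q\setminus U)\le9\eta$. The corresponding fresh sample has $n_Z/4$ points in each $Z\in\mathcal A'$. Split it into $k$ groups, evenly within every cube. The expected number of points of the $i$-th group in $P_i$ is $\lambda_i=N\mu(P_i\cap U)/(4k)\le1$. So this group meets $P_i$ with probability at least $1-e^{-\lambda_i}\ge\lambda_i/2$. By Lemma 9(c) and (d),
$$\begin{aligned}F_2(T')&\ge(8k)^{-k}\,\mathbb E\Big[\mathbf 1[W\cap Y'=\emptyset]\prod_i\frac{\mu(P_i\cap U)}{\mu(P_i)}\Big]-q^{-1/25}\\&\ge(8k)^{-k}\big(1-C(A+1)\varepsilon_0-C\eta\big)-q^{-1/25}.\end{aligned} \tag{9}$$

Let $\mathcal E$ be the event that $W$ avoids $Y$, contains exactly one point of $S$ in each $P_i$, and contains no other point of $S$. By (8), (9), and the choice of constants,
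$$\mathbb E[\chi\mathbf 1_{\mathcal E}]\ge F_2(T')-F_1(T)\ge\tfrac12(8k)^{-k}.$$
On $\mathcal E$, the set $S\cap W$ is a $k$-hole whose convex hull avoids $Y$. By Lemma 9(d), each such hole contributes at most $CN^{-k}M^\gamma\varepsilon^{d-k}$ to the left side. So there are at least $cM^{-\gamma}N^k\varepsilon^{k-d}\ge c(d,k,A)M^{-\gamma}n^d$ of them. This proves Proposition 6. Theorem 1 is the case $Y=\emptyset$. ∎

## 4 Proof of Theorem 3

Since $\mu$ is not singular, it is a mixture $\theta\mu_0+(1-\theta)\mu_1$ of probability measures with $\theta>0$. Here $\mu_0$ is at most $e^M$ times the uniform distribution on some ball, for some $M\ge1$. If $\mu$ has a density, we can take $\theta\ge1/2$.

Except with exponentially small probability, the number $m$ of points drawn from $\mu_0$ is at least $\theta n/2$. Condition on their indices and on the set $Y$ of the remaining points. The joint law of the $m$ points is at most $e^{Mm}$ times the uniform one.

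Apply Proposition 6 with $A=2/\theta$ and with $M+1$ in place of $M$. For large $n$, the whole sample has at least $c(d,k,A)(M+1)^{-\gamma}m^d$ $k$-holes, except with probability $e^{Mm}e^{-(M+1)m}=e^{-m}$. If $\theta\ge1/2$ and $k\le3d$, we can use $A=4$ and $\gamma=0$, so the constant does not depend on $\mu$. ∎

*Proof of Corollary 2.* (a) Let $\mathcal B$ be the event in Theorem 1, with $3M$ in place of $M$. Let $p(\mathcal B)$ be its probability under $p$. Jensen's inequality on $\mathcal B$ and its complement gives
$$p(\mathcal B)\log(1/\Pr[\mathcal B])\le\int p\log p+\log2 .$$
Hence $p(\mathcal B)\le2/3$, which proves (a).

(b) Apply Theorem 1 to each $m$-element index set, with $M=3\log(en/m)$. Some such set fails with probability at most $\binom nme^{-Mm}\le e^{-2m}$. Now sum over $m\ge n^{1-c}$. ∎

## 5 Proof of Theorem 4

From now on $d=2$. Our distribution consists of many tiny clusters, so that most holes join two clusters. Each cluster is layered so that contributing $j$ vertices to a hole costs a factor $L^{-\alpha(j)}$. The density will be at most $L^{CL}$.

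Let $\Gamma\ge2$. A function $f\ge0$ on $\mathbb R$ or $\mathbb R^2$ is *$\Gamma$-tame* if it vanishes outside the unit ball and $f^{1/(2k)}$ is $\Gamma$-Lipschitz. Then $f$ and its Lipschitz constant are at most $\Gamma^C$. Moreover,
$$f\ge cf(x)\quad\text{within distance } r(x)=\frac{f(x)^{1/(2k)}}{2\Gamma}\le\frac12\text{ of }x. \tag{10}$$
By Minkowski's inequality, convex combinations of $\Gamma$-tame functions are $\Gamma$-tame.

For a planar $f$ and points $x\ne z$, put $\ell=|x-z|$ and $g(t)=f(x+t(z-x)/\ell)$. Define
$$\Lambda(f)=\frac1{2(k-2)!}\iint f(x)f(z)\int\exp\Big(-\int_Pg(t)\,dt\,dh\Big)\prod_{i=1}^{k-2}g(t_i)\,dt_i\,dh_i\;dx\,dz. \tag{11}$$
The inner integral is over the points $(t_i,h_i)\in[0,\ell]\times\mathbb R$ that, together with $(0,0)$ and $(\ell,0)$, are the vertices of a convex $k$-gon $P$.

**Lemma 12.** *If $\mu$ has a $\Gamma$-tame density $f$, then $n^{-2}EH^\mu_{2,k}(n)\to\Lambda(f)\le\Gamma^C$. For $n\ge2k$, we have $n^{-2}EH^\mu_{2,k}(n)\le\Lambda(f)+\Gamma^Cn^{-c}$.*

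*Proof.* Count each hole by its diameter $xz$. In orthonormal coordinates with $x=(0,0)$ and $z=(\ell,0)$, write the other vertices as $(t_i,h_i/n)$. Let $P_n$ be the convex hull of all the vertices $x_1,\dots,x_k$. Then
$$n^{-2}EH^\mu_{2,k}(n)=n^{-k}\binom nk\binom k2\int J_n,$$
where $J_n=(1-\mu(P_n))^{n-k}\prod_if(x_i)$ if the points are in convex position with diameter $xz$, and $J_n=0$ otherwise. The prefactor increases to $1/(2(k-2)!)$. The function $J_n$ converges almost everywhere to the integrand $J$ of (11).

Let $s=\max_if(x_i)$ and $w=\max_i|h_i|$. Shrink $P_n$ towards a vertex attaining $s$ by the factor $s^{1/(2k)}/(4\Gamma)$. Then (10) gives $n\mu(P_n)\ge c\Gamma^{-2}s^{1+1/k}\ell w$. Since $(k-1)(1+1/k)<k$,
$$J_n\le s^k\exp(-c\Gamma^{-2}s^{1+1/k}\ell w)\le\Gamma^C(1+\ell w)^{1-k}.$$
For fixed $x$ and $z$, the last expression has integral at most $\Gamma^C$. Dominated convergence gives the first assertion.

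Put $\zeta=n^{1/(10k)}$. By the same bound, the region where $\ell<1/\zeta$ or $w>\zeta^2$ contributes at most $\Gamma^C/\zeta$. The rest of the domain has volume at most $C\zeta^{2k-4}$. There $J_n\le J+\Gamma^C\zeta^4/n$, because $f$ is Lipschitz. This gives the second assertion. ∎

In particular, $\Lambda$ is affinely invariant on tame densities.

We next measure how many chains a cluster offers along a line. Fix a number $B>1$. A sequence $\mathbf t=(t_1>\dots>t_j)$ is *blocked* if $t_1-t_i\ge B(t_i-t_{i+2})$ for some $2\le i\le j-2$. Put $\pi(\mathbf t)=1/B$ if $\mathbf t$ is blocked, and $\pi(\mathbf t)=1$ otherwise. For $g\ge0$ on $\mathbb R$, let $\kappa_1(g)=\int g$. For $2\le j\le k$, let
$$\rho_g(\mathbf t)=\int_{-\infty}^{t_1}g(s)\min\Big\{1,\frac{t_1-s}{t_1-t_j}\Big\}ds,\qquad\kappa_j(g)=\int\pi(\mathbf t)\,\rho_g(\mathbf t)^{1-j}\prod_ig(t_i)\,d\mathbf t .$$
As a function of the measure $g\,dt$, the quantity $\kappa_j$ is homogeneous of degree one and invariant under increasing affine maps.

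For a planar density $f$ and a unit vector $v$, put $f_{v,s}(t)=f(sv^\perp+tv)$ and $\kappa_j(f,v)=\int\kappa_j(f_{v,s})\,ds$. For other nonzero $v$, we normalize first. This is the mean of $\kappa_j$ over the conditional densities on lines with direction $v$. So it is unchanged when the same invertible linear map is applied to the distribution and to $v$.

**Lemma 13.** *If $g$ and $g'$ are $\Gamma$-tame on $\mathbb R$, then $\kappa_j(g)\le\Gamma^C$ and $|\kappa_j(g)-\kappa_j(g')|\le\Gamma^C\|g-g'\|_\infty^c$, uniformly in $B$.*

*Proof.* The case $j=1$ is clear. Let $j\ge2$. Applying (10) on $[t_i-r(t_i),t_i-r(t_i)/2]$ gives $\rho_g\ge\Gamma^{-C}g(t_i)^{1+1/k}$ for every $i$. So the integrand is at most
$$\Gamma^C\rho_g^{1-j/(k+1)}\le\Gamma^C\rho_g^{1/(k+1)}\le\Gamma^C.$$
For the second claim, we may assume that $\varepsilon=\|g-g'\|_\infty\le1$. Then $|\rho_g-\rho_{g'}|\le2\varepsilon$. If $\rho_g$ or $\rho_{g'}$ is below $\varepsilon^{1/(2k)}$, both integrands are at most $\Gamma^C\varepsilon^c$. Otherwise they differ by at most $\Gamma^C\varepsilon^{1-j/(2k)}\le\Gamma^C\varepsilon^{1/2}$. ∎

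**Lemma 14.** *Let $c_1,\dots,c_m$, $m\ge3$, be points of norm at most $1/2$, each at distance at least $1/\Gamma$ from every line through two others. Let $f_1,\dots,f_m$ be $\Gamma$-tame planar probability densities, and let $\delta\le\Gamma^{-C}$. Then $f(x)=\frac1{m\delta^2}\sum_if_i\big(\frac{x-c_i}\delta\big)$ satisfies*
$$\Lambda(f)\le\frac1{m^2}\sum_i\Lambda(f_i)+\frac C{m^2}\sum_{i\ne l}\sum_{j=1}^{k-1}\kappa_j(f_i,c_i-c_l)\,\kappa_{k-j}(f_l,c_l-c_i)+\Gamma^C\delta^c .$$

*Proof.* Let $D_i$ be the disk of radius $\delta$ about $c_i$. No line meets three of these disks. Since (11) is homogeneous of degree two in $f$, the pairs $x,z\in D_i$ contribute $m^{-2}\Lambda(f_i)$.

Now let $x\in D_l$ and $z\in D_i$ with $l\ne i$. Suppose that $j$ vertices of $P$ lie over $D_i$, with first coordinates $\ell=t_1>\dots>t_j$. Let $g_i$ be the part of $g$ coming from $D_i$. It is supported in $[\ell/2,\infty)$.

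If $j\ge2$, let $w$ be the largest absolute height of these vertices. Consider the triangle spanned by $(0,0)$, $(\ell,0)$, and a vertex attaining $w$. Its vertical width at $s\in[\ell/2,\ell]$ is at least $\frac w2\min\{1,\frac{t_1-s}{t_1-t_j}\}$. Hence $\int_Pg_i\ge w\rho_{g_i}(\mathbf t)/2$.

Suppose that $\mathbf t$ is blocked. Two of the three consecutive vertices witnessing this lie on the same side of the axis, say above it. Let their indices be $a<b$. By concavity of the upper boundary of $P$,
$$h_a\frac{t_b}{t_a}\le h_b\le h_a\frac{\ell-t_b}{\ell-t_a},\qquad\text{so}\qquad|h_a-h_b|\le w\,\frac{t_a-t_b}{t_1-t_a}\le\frac wB .$$
Whether or not $\mathbf t$ is blocked, the integral of $e^{-w\rho_{g_i}/2}$ over the permitted heights $h_2,\dots,h_j$ is therefore at most $C\pi(\mathbf t)\rho_{g_i}(\mathbf t)^{1-j}$. The same holds for the vertices over $D_l$, with the line oriented in the opposite way.

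The measure $dx\,dz$ is $\ell$ times the product of the invariant measure on lines and the two length measures on the line. So these configurations contribute at most
$$C|c_i-c_l|\int\kappa_j(g_i)\,\kappa_{k-j}(g_l)\,d(\text{line}).$$
Parametrize a line by its signed distances $\delta s$ and $\delta s'$ from $c_i$ and $c_l$, where $|s|,|s'|\le1$. Then $d(\text{line})\le C\delta^2\,ds\,ds'/|c_i-c_l|$. The direction $v$ of the line is within $C\Gamma\delta$ of that of $c_i-c_l$. Also $\kappa_j(g_i)=(m\delta)^{-1}\kappa_j((f_i)_{v,s})$, and similarly for $g_l$. By Lemma 13, replacing $v$ by the direction of $c_i-c_l$ causes a total error of at most $\Gamma^C\delta^c$. ∎

Let $\psi_r$ be the probability density on $\mathbb R$ proportional to $(r^2-t^2)_+^{2k}$. The next lemma is the counterpart of Lemma 7.

**Lemma 15.** *Let $L\ge2$ be an integer and $B=L^{k^2}$. There are a finitely supported probability measure $\nu$ on $[0,1/4]$ and a number $r_0\in[L^{-CL},1/4]$ such that*
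$$\kappa_j(\nu*\psi_r)\le CL^{-\alpha(j)}\qquad\text{for all }1\le j\le k\text{ and }0<r\le r_0 .$$

*Proof.* Put $\theta=k^2$ and $b=B+2$. Take independent *digits* $a_1,\dots,a_k\in\{1,\dots,L\}$ with $\Pr[a_s\le a]=(a/L)^\theta$. Then
$$p_a=\Pr[a_s=a]\le\frac\theta a\Big(\frac aL\Big)^\theta\le\frac\theta L .$$
Let $\nu$ be the law of $\sum_{s=1}^kb^{a_s-s(L+1)}$, and let $r_0=b^{-k(L+1)}/4$. Let $g_s$ be the density of the sum of the last $s$ terms and an independent variable with density $\psi_r$. Thus $g_0=\psi_r$ and $g_k=\nu*\psi_r$.

For $s\ge1$, a sample from $g_s$ has the form $u(b^a+\xi)$. Here $u$ is fixed, $a$ is its *leading digit*, and $\xi$ lies in a fixed interval of length $1$. If $t$ has leading digit $a$ and $t',t''$ have smaller leading digits, then
$$t-t'\ge(b-2)ub^{a-1}\ge B|t'-t''|. \tag{12}$$
Consequently, in an unblocked sequence of length $j\ge4$, the top $j-2$ terms have the same leading digit. These terms also form an unblocked sequence.

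Any given $j-2$ samples share their leading digit with probability at most $(\theta/L)^{j-3}$. Conditionally on this digit, they are a translate of independent samples from $g_{s-1}$. By induction on $j$,
$$\Pr[\,j\text{ sorted samples from }g_s\text{ are unblocked}\,]\le CL^{-\alpha(j)}\qquad(s\ge j). \tag{13}$$

The lemma is trivial for $j=1$, so let $j\ge2$. Let $a$ be the leading digit of $t_1$. If $a\ge2$, then by (12) every point with a smaller leading digit has weight at least $1/2$ in the definition of $\rho_{g_s}$. So $\rho_{g_s}\ge c(a/L)^\theta$. The largest leading digit of $j$ samples equals $a$ with probability at most $jp_a(a/L)^{\theta(j-1)}$. Hence the sequences with $a\ge2$ contribute at most $C$ to $\kappa_j(g_s)$, and the blocked ones among them contribute at most $C/B$.

The sequences with $a=1$ contribute exactly $L^{-\theta}\kappa_j(g_{s-1})$. Since $\kappa_j(g_0)=\kappa_j(\psi_1)\le C$ by Lemma 13, we get $\kappa_j(g_s)\le C$ for all $s\le k$. This settles $j\le3$.

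For $j\ge4$ and $s=k$, the sequences that are blocked or have $a=1$ contribute at most $CL^{-\theta}\le CL^{-\alpha(j)}$. By (13), the remaining ones contribute at most
$$C\sum_{a=2}^Lp_a^{j-2}\Big(\frac aL\Big)^{2\theta}L^{-\alpha(j-2)}\Big(\frac aL\Big)^{-\theta(j-1)}\le CL^{-\alpha(j-2)}\sum_{a=2}^La^{2-j}\Big(\frac aL\Big)^\theta\le CL^{-\alpha(j)}.\qquad∎$$

We can now prove Theorem 4. Let $f_*(s,t)=\psi_{1/2}(s)\,(\nu*\psi_{r_0})(t)$. This density is $\Gamma_0$-tame with $\Gamma_0=L^{CL}$, and $\kappa_j(f_*,(0,1))\le CL^{-\alpha(j)}$.

Let $v_1,\dots,v_m$ be equally spaced unit vectors, and put $c_i=v_i/2$. Let $f_i$ be the density of the image of $f_*$ under the map $(s,t)\mapsto sv_i^\perp+m^{-2}tv_i$. The preimage of $c_i-c_l$ under this map is a positive multiple of a vector $(\lambda,1)$ with $|\lambda|\le m^{-2}\cot(\pi/m)\le1/m$. By affine invariance and Lemmas 12 and 13,
$$\Lambda(f_i)=\Lambda(f_*)\le\Gamma_0^C,\qquad\kappa_j(f_i,c_i-c_l)\le CL^{-\alpha(j)}+\Gamma_0^Cm^{-c}.$$
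Take $m$ to be a large constant power of $\Gamma_0$, rounded up. Lemma 14 applies with $\Gamma=m^C$, and we take $1/\delta$ to be a large constant power of $\Gamma$. The resulting density $f$ is $L^{CL}$-tame, and
$$\Lambda(f)\le CL^{-\gamma}+C\sum_{j=1}^{k-1}L^{-\alpha(j)-\alpha(k-j)}\le CL^{-\gamma}.$$

Map the unit disk affinely onto an ellipse in $K$ of area at least $1/4$, and let $\mu$ be the image of this distribution. For $L=\lfloor cM/\log M\rfloor$, its density is at most $e^{M/2}$. If $M\le c\log n$, Lemma 12 gives
$$n^{-2}EH^\mu_{2,k}(n)\le CL^{-\gamma}+e^{CM}n^{-c}\le C(\log M/M)^\gamma .$$
By Markov's inequality, a sample from $\mu$ has at most twice the expected number of $k$-holes with probability at least $1/2$. Under the uniform distribution, the same event has probability at least $\frac12e^{-Mn/2}\ge e^{-Mn}$. This completes the proof of Theorem 4. ∎

## 6 Proof of Theorem 5

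We may assume that $K$ lies in the disk of radius $1/2$ about the origin. By Baire's theorem, it suffices to treat a single $k\ge7$. Then $\gamma\ge1$.

We first show that, for every $\varepsilon>0$, the tame densities on $K$ with $\Lambda<\varepsilon$ are weakly dense. Approximate a given probability measure by the uniform measure on points $c_1,\dots,c_{m_0}$. We take these points in general position in the interior of $K$, with $m_0$ large. Fix a direction $v_0$ parallel to no $c_i-c_l$. Take a large $L$, and let $\nu$ and $r_0$ be as in Lemma 15.

Let $f_i$ be the density of
$$\sum_{l\ne i}\lambda_lT_l\,(c_i-c_l)+r\xi .$$
Here the variables $T_l$ have law $\nu$, the vector $\xi$ has density proportional to $(1-|x|^2)_+^{2k}$, and all are independent. The numbers $\lambda_l>0$ are small and generic, and $r>0$ is much smaller.

By genericity, the projection of the sum along $c_i-c_l$ determines all $T_{l'}$ with $l'\ne l$. Its projection along $v_0$ determines all the $T_{l'}$. So, for small $r$, each conditional law of $f_i$ on a line with direction $c_i-c_l$ is an increasing affine image of $\nu*\psi_{r'}$ for some $r'\le r_0$. On a line with direction $\pm v_0$, it is an affine image of $\psi_1$. Hence
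$$\kappa_j(f_i,c_i-c_l)\le CL^{-\alpha(j)},\qquad\kappa_j(f_i,\pm v_0)\le C .$$

The numbers $\Lambda(f_i)$ may be large. To make them harmless, replace each $c_i$ by $m_1$ nearby centers, each carrying $f_i$. Choose all new centers in general position, and so that the directions within each group are very close to $\pm v_0$. For instance, take them on short strictly convex arcs tangent to $v_0$. By Lemma 13, $\kappa_j(f_i,\cdot)$ is continuous. At most a $1/m_0$ fraction of the pairs of centers lie in a common group. For sufficiently small $\delta$, Lemma 14 gives
$$\Lambda(f)\le\frac{\max_i\Lambda(f_i)}{m_0m_1}+\frac C{m_0}+CL^{-\gamma}+\frac\varepsilon2 .$$
This is below $\varepsilon$ if $m_0$ and $L$, and then $m_1$, are large. The density $f$ is weakly close to the given measure, which proves the claim.

Define $\overline H_n$ on $K^n$ as $H_k$ on tuples in general position and as $\binom nk$ on all other tuples. The former tuples form an open set on which $H_k$ is locally constant. Thus $\overline H_n$ is upper semicontinuous, and the sets
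$$U_j=\Big\{\mu:\int\overline H_n\,d\mu^n<n^2/j\text{ for some }n\ge j\Big\}$$
are weakly open. They are dense by the claim and Lemma 12. By Baire's theorem, $\bigcap_jU_j$ is a dense $G_\delta$ set.

If $\mu$ gives positive mass to a line, then $\int\overline H_n\,d\mu^n\ge\frac12\binom nk$ for all large $n$. So every $\mu\in\bigcap_jU_j$ is a distribution, and it satisfies $\liminf_n n^{-2}EH^\mu_{2,k}(n)=0$. This finishes the proof of Theorem 5. ∎
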